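\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Vetoes and Random Dictators, Layer by Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ agents choose a lottery over $p$ outcomes, a guarantee is a
distribution over ranks that can be promised to all of them, whatever their
preferences. Which guarantees cannot be improved?

For $3\leq n<p$ and $d=\lfloor \frac{p-1}{n}\rfloor$, Bogomolnaia, Holzman and
Moulin showed that rounds of veto and of random dictatorship generate $2^{d}$
simplices of dimension $d$ made of maximal guarantees. We give a short
elementary proof. The lotteries in such a simplex are constant on $d+1$ nested
layers of ranks. One protocol implements all of them, and one preference
profile shows that none can be improved. No minimax theorem, polar cone or
duality is needed.

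The same profile shortens the proof of their other theorem, which lists the
maximal guarantees in most cases where $p\leq 2n$.

Keywords\textbf{: }\textit{maximal guarantees, voting by veto, random
dictator, stochastic dominance}
\end{abstract}

\section{Guarantees and layers}

A committee of $n$ agents must pick one of $p$ outcomes, possibly at random.
Each member evaluates a lottery by the chances it gives to her worst outcome,
her second worst, and so on. A distribution over these ranks is a
\textit{guarantee} if at every preference profile some lottery is at least that
good for everyone, in the sense of stochastic dominance. It is
\textit{maximal} if no other guarantee dominates it.

Bogomolnaia, Holzman and Moulin \cite{BHM} build maximal guarantees from two
operations: a round of vetoes ($VT$) and a round of random dictatorship ($RD$).
Their general theorem attaches a whole simplex of maximal guarantees to each
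sequence of $d=\lfloor \frac{p-1}{n}\rfloor$ such rounds. Mixing maximal
guarantees may destroy maximality, so it is not enough to check the vertices.
We describe the simplex by inequalities instead, and then all of its points can
be checked at once.

\paragraph{\textit{Example: three agents, seven outcomes}}

For the sequence $(VT,RD)$ the simplex is the triangle with vertices
\[
\tfrac{1}{7}(1,1,1,1,1,1,1),\qquad \tfrac{1}{4}(0,1,1,1,1,0,0),\qquad
\tfrac{1}{3}(0,1,1,0,1,0,0)
\]
where the worst rank comes first. Its points are the lotteries
\[
\lambda =(x,y,y,z,y,x,x)\quad \text{with }x\leq z\leq y .
\]

To implement $\lambda$, set aside three outcomes including everyone's worst,
and give each the small probability $x$. From the other four, set aside three
including everyone's best among those four, and give each the large probability
$y$. The last outcome gets $z$. An agent fares worst if her two extra $x$'s
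land as high as possible and her two extra $y$'s as low as possible, and then
she gets exactly $\lambda$.

To see that $\lambda$ is maximal, consider the following profile, with the
worst outcomes on the left:
\[
\begin{array}{cccccccc}
\prec_{1} & a_{1} & b_{1} & b_{2} & c & b_{3} & a_{2} & a_{3} \\
\prec_{2} & a_{2} & b_{2} & b_{3} & c & b_{1} & a_{3} & a_{1} \\
\prec_{3} & a_{3} & b_{3} & b_{1} & c & b_{2} & a_{1} & a_{2}
\end{array}
\]
Take a lottery delivering $\lambda$ or better to all. Each $a_{j}$ is someone's
worst outcome, so its probability is at most $x$. It is also someone's best, so
its probability is at least $x$. Once the $a_{j}$ are settled, the same
argument gives each $b_{j}$ probability $y$, which leaves $z$ for $c$. Everyone
gets exactly $\lambda$, so nothing better can be promised.

\paragraph{The punchline}

These two arguments work unchanged for any $n$, any $p>n$ and any sequence of
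rounds. Together they prove the theorem.

\subsection{Contents of the paper}

Section 2 compares our argument with the original one, and section 3 gives the
definitions. Section 4 introduces layered lotteries and shows that they are
feasible (Lemma 1) and maximal (Lemma 2).

The theorem on simplices follows in section 5.1. It is our Theorem A, and
Theorem 2 in \cite{BHM}. Section 5.2 turns to the case $p\leq 2n$, covered by
our Theorem B, which is Theorem 1 in \cite{BHM}. Section 6 offers some
comments. The Appendix, section 7, completes the proof of Theorem B and plays
no role in Theorem A. No outside result is used in either proof.

\section{Related literature}

Worst case guarantees go back to Steinhaus' work on cake cutting \cite{St}. For
the random dictator mechanism see \cite{Gib}, and for voting by veto see
\cite{Mue} and \cite{Mou}.

The model and both theorems are due to Bogomolnaia, Holzman and Moulin. Their
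preprint \cite{BHM} later appeared as \cite{BHM2}. Statement numbers and
comparisons here refer to the preprint, whose proofs we have not compared with
those of the journal version. We know of no proof by other authors.

The proof of Theorem A in \cite{BHM} starts from a cardinal description of
feasibility, obtained by the minimax theorem (their Lemma 1 and its Corollary).
It characterises maximality in two ways, by a polar cone and by tight profiles
(Lemmas 2 and 4). It then shows that maximality survives a duality operation,
mixing with the uniform lottery, and composition (Proposition 3 and Lemma 3).
The final induction must reweight convex combinations, because composition with
$RD$ is not linear. We need none of these steps.

We do borrow three ingredients from that paper. The layers appear in its
section 7.4, where they record the supports of the vertices. The rounds of our
protocol are those in the proof of its Lemma 3. And it uses cyclic blocks of
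outcomes to pin down a lottery, both in its opening example and, for the outer
block, in its inductive steps. What we add is the description of the simplex by
inequalities between layers, a direct check of the protocol for all weights
meeting these inequalities, and the two-sided bound that pins down every layer
at a single profile.

For Theorem B we stay closer to \cite{BHM}. The division into cases, the
profiles, and the use and basic estimate of balanced families (a notion from
\cite{Bon}, \cite{Sha}) come from there. We merge two of the cases, and replace
three explicit constructions of balanced families by one recursion modelled on
Euclid's algorithm.

\section{Feasible and canonical guarantees}

Throughout, $3\leq n<p$, $d=\lfloor \frac{p-1}{n}\rfloor$ and $p=dn+q$, so that
$1\leq q\leq n$. The set $A$ has $p$ outcomes. The ranks form the set
$[p]=\{1,\cdots ,p\}$, with $1$ the worst, and $\Delta (p)$ is the set of
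lotteries over ranks. The uniform one is $UNI(p)$.

Notation. We write $x^{(m)}$ for a string of $m$ copies of $x$, and
$[v]_{j}^{k}$ for $v_{j}+\cdots +v_{k}$. If $v,w\in \mathbb{R}^{m}$ have the
same sum, $v$ \textit{dominates} $w$, written $v\vdash w$, when
$[v]_{1}^{k}\leq [w]_{1}^{k}$ for all $k$. Equivalently,
$[v]_{k}^{m}\geq [w]_{k}^{m}$ for all $k$. This is a partial order, and two
facts are immediate from the partial sums:

\begin{itemize}
\item[(D1)] If we exchange two adjacent entries, moving the larger one to the
left, the old vector dominates the new one.

\item[(D2)] If $v\vdash w$, then $(u,v,u')\vdash (u,w,u')$ for all strings
$u,u'$.
\end{itemize}

A profile gives each of the $n$ agents a strict order on $A$.\footnote{Ties
are allowed in \cite{BHM}, where $[\ell^{\ast i}]_{1}^{k}$ is the least
probability of a set of $k$ worst outcomes. Breaking ties can only raise these
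sums. So a lottery implementing $\lambda$ after ties are broken also implements
it before, and the set of guarantees is the same.} For a lottery $\ell$ on $A$,
the vector $\ell^{\ast i}\in \Delta (p)$ lists its probabilities from agent
$i$'s worst outcome to her best.\smallskip

\textbf{Definition 1} \textit{The lottery $\ell$ implements
$\lambda \in \Delta (p)$ at a profile if $\ell^{\ast i}\vdash \lambda$ for all
$i$. We call $\lambda$ feasible, or a guarantee, if it can be implemented at
every profile. A guarantee is maximal if no other guarantee dominates it. The
set of maximal guarantees is $\mathcal{M}(n,p)$.}\smallskip

For $m>n$, the veto and random dictator lotteries in $\Delta (m)$ are
\[
VT(n,m)=\tfrac{1}{m-n}\big(0,1^{(m-n)},0^{(n-1)}\big),\qquad
RD(n,m)=\tfrac{1}{n}\big(1^{(n-1)},0^{(m-n)},1\big).
\]
If a lottery $\lambda$ has a zero entry and its largest entry is $\lambda_{+}$,
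its compositions with $VT$ and $RD$ are
\[
VT\otimes \lambda =\big(0,\lambda ,0^{(n-1)}\big),\qquad
RD\otimes \lambda =\tfrac{1}{n\lambda_{+}+1}
\big(\lambda_{+}^{(n-1)},\lambda ,\lambda_{+}\big).
\]
All four lotteries have a zero entry, so composition can be iterated.\smallskip

\textbf{Definition 2} \textit{The canonical guarantees of a sequence
$\Gamma =(\Gamma^{1},\cdots ,\Gamma^{d})$ in $\{VT,RD\}$ are the lotteries}
\[
\lambda^{h}=\Gamma^{1}\otimes \Big(\cdots \otimes \big(\Gamma^{h-1}\otimes
\Gamma^{h}(n,p-(h-1)n)\big)\Big)\in \Delta (p),\qquad h=1,\cdots ,d .
\]
\textit{We also set $\lambda^{0}=UNI(p)$.}\smallskip

These are the canonical guarantees of \cite{BHM}. Their feasibility is not
assumed here: it is part of what we prove.

\section{Layered guarantees}

Fix $\Gamma \in \{VT,RD\}^{d}$. We peel the ranks from the outside in, starting
with $R^{1}=[p]$. For $t=1,\cdots ,d$, the \textit{layer} $S^{t}$ consists of

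\begin{itemize}
\item the lowest rank and the $n-1$ highest ranks of $R^{t}$, if
$\Gamma^{t}=VT$;

\item the $n-1$ lowest ranks and the highest rank of $R^{t}$, if
$\Gamma^{t}=RD$.
\end{itemize}

\noindent Then we put $R^{t+1}=R^{t}\setminus S^{t}$. The last layer is
$S^{d+1}=R^{d+1}$, of size $q$. Each $R^{t}$ is an interval, and for every
$t\leq d+1$
\begin{equation}
S^{t}\text{ has at most }n\text{ ranks and contains both ends of }R^{t}.
\label{ends}
\end{equation}

\textbf{Definition 3} \textit{A lottery $\lambda \in \Delta (p)$ is layered for
$\Gamma$ if it takes a single value $x_{t}$ on each layer $S^{t}$, and whenever
$t<s\leq d+1$}
\begin{equation}
x_{t}\leq x_{s}\ \text{ if }\Gamma^{t}=VT,\qquad
x_{t}\geq x_{s}\ \text{ if }\Gamma^{t}=RD.  \label{order}
\end{equation}

These conditions are linear, so the lotteries layered for $\Gamma$ form a
convex set.

\subsection{One protocol}

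\textbf{Lemma 1} \textit{Every layered lottery $\lambda$ is feasible.}\smallskip

\textbf{Proof.} Fix a profile. In round $t=1,\cdots ,d$, each agent names her
worst remaining outcome if $\Gamma^{t}=VT$, and her best remaining outcome if
$\Gamma^{t}=RD$. We remove a set $B^{t}$ of exactly $n$ remaining outcomes that
includes all those named. The $q$ outcomes left at the end form $B^{d+1}$. Let
$\ell$ give probability $x_{t}$ to each outcome of $B^{t}$. It is a lottery
because $|B^{t}|=|S^{t}|$.

Fix an agent $i$. Let $v^{t}$ list the probabilities of the outcomes in
$B^{t}\cup \cdots \cup B^{d+1}$ from her worst to her best, and let $w^{t}$ be
the restriction of $\lambda$ to $R^{t}$. We show $v^{t}\vdash w^{t}$ by
downward induction on $t$. For $t=d+1$ the two vectors are equal. For
$t\leq d$, the vector $v^{t}$ is $v^{t+1}$ with $n$ entries $x_{t}$ inserted.

If $\Gamma^{t}=VT$, one inserted entry comes first, and by (\ref{order}) no
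entry is smaller than $x_{t}$. Push the other $n-1$ to the right end. By (D1)
and then (D2),
\[
v^{t}\vdash \big(x_{t},v^{t+1},x_{t}^{(n-1)}\big)\vdash
\big(x_{t},w^{t+1},x_{t}^{(n-1)}\big)=w^{t}.
\]
If $\Gamma^{t}=RD$, one inserted entry comes last, and no entry is larger than
$x_{t}$. Push the other $n-1$ to the left end:
\[
v^{t}\vdash \big(x_{t}^{(n-1)},v^{t+1},x_{t}\big)\vdash
\big(x_{t}^{(n-1)},w^{t+1},x_{t}\big)=w^{t}.
\]
For $t=1$ we obtain $\ell^{\ast i}\vdash \lambda$. $\blacksquare$

\subsection{One profile}

Take $A=[p]$. In the profile $\pi^{\Gamma}$, agent $i$ rotates every layer by
$i$ steps: if the layer is $\{k_{1}<\cdots <k_{m}\}$, she gives rank $k_{j}$ to
outcome $k_{j+i}$, with indices modulo $m$. As $m\leq n$, each outcome of a
layer receives each rank of that layer from some agent.\smallskip

\textbf{Lemma 2} \textit{Every guarantee $\lambda$ that is constant on each
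layer is maximal.}\smallskip

\textbf{Proof.} Let $x_{t}$ be the value of $\lambda$ on $S^{t}$. Suppose that
a guarantee $\mu$ dominates $\lambda$, and let $\ell$ implement $\mu$ at
$\pi^{\Gamma}$, so that $\ell^{\ast i}\vdash \mu \vdash \lambda$ for all $i$.
We show by induction on $t$ that $\ell_{a}=x_{t}$ for all $a\in S^{t}$.

Assume this for the layers before $S^{t}$. Then every $\ell^{\ast i}$ agrees
with $\lambda$ at all ranks outside the interval
$R^{t}=\{\alpha ,\cdots ,\beta \}$. Fix $a\in S^{t}$. By (\ref{ends}), some
agent $i$ gives $a$ rank $\alpha$ and some agent $j$ gives it rank $\beta$.
Cancel the ranks outside $R^{t}$ in the inequalities
\[
[\ell^{\ast i}]_{1}^{\alpha}\leq [\lambda ]_{1}^{\alpha}
\qquad \text{and}\qquad
[\ell^{\ast j}]_{\beta}^{p}\geq [\lambda ]_{\beta}^{p}.
\]
What remains is $\ell_{a}\leq \lambda_{\alpha}=x_{t}$ and
$\ell_{a}\geq \lambda_{\beta}=x_{t}$, which completes the induction.

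Hence $\lambda =\ell^{\ast 1}\vdash \mu \vdash \lambda$, and $\mu =\lambda$.
$\blacksquare$

\section{The two theorems}

\subsection{Simplices of maximal guarantees for $3\leq n<p$}

\textbf{Theorem A} (\cite{BHM}, Theorem 2) \textit{Let $3\leq n<p$ and
$d=\lfloor \frac{p-1}{n}\rfloor$. For every $\Gamma \in \{VT,RD\}^{d}$, the
convex hull of $UNI(p),\lambda^{1},\cdots ,\lambda^{d}$ is a simplex of
dimension $d$, and it lies in $\mathcal{M}(n,p)$.}\smallskip

\textbf{Proof.} Read Definition 2 from the inside out. The innermost lottery
sits on $R^{h}$. It is uniform on $R^{h+1}$ if $\Gamma^{h}=VT$, and on $S^{h}$
if $\Gamma^{h}=RD$. Up to scaling, each composition with $\Gamma^{t}$ then
fills $S^{t}$ with zeros ($VT$) or with the largest entry ($RD$). So for
$h\geq 1$ the lottery $\lambda^{h}$ is proportional to the vector equal

\begin{itemize}
\item on $S^{t}$, for $t\leq h$, to $0$ if $\Gamma^{t}=VT$ and to $1$ if
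$\Gamma^{t}=RD$;

\item on $R^{h+1}$, to $1$ if $\Gamma^{h}=VT$ and to $0$ if $\Gamma^{h}=RD$.
\end{itemize}

This vector meets (\ref{order}): for $t\leq h$ because $0$ and $1$ are its
extreme values, and for $t>h$ because it is constant on $R^{t}$. Thus
$\lambda^{1},\cdots ,\lambda^{d}$ are layered, and so is $\lambda^{0}=UNI(p)$.
Their convex combinations are layered too, hence maximal guarantees by Lemmas 1
and 2.

Finally, $\lambda^{0},\cdots ,\lambda^{h-1}$ are constant on $R^{h}$ while
$\lambda^{h}$ is not. So the $d+1$ lotteries are linearly independent.
$\blacksquare$\smallskip

\textit{Remark.} The $2^{d}$ simplices are distinct. Suppose $\Gamma$ and
$\Gamma'$ first differ at $t$, with $\Gamma^{t}=VT$, so that they share the
interval $R^{t}$. On this interval, a lottery layered for $\Gamma'$ is largest
at the lowest rank. The vertex $\lambda^{t}$ of $\Gamma$ is not.

\subsection{All maximal guarantees for most $p\leq 2n$}

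\textbf{Theorem B} (\cite{BHM}, Theorem 1) \textit{Let $3\leq n<p$.}

\noindent $i)$ \textit{The two intervals $[UNI(p),VT(n,p)]$ and
$[UNI(p),RD(n,p)]$ lie in $\mathcal{M}(n,p)$.}

\noindent $ii)$ \textit{Their union is all of $\mathcal{M}(n,p)$ if
$p\leq 2n-2$, or if $p=2n$ and $n\neq 4,5$.}\smallskip

Statement $i)$ follows from Theorem A, because $\lambda^{1}$ is $VT(n,p)$ or
$RD(n,p)$ according to the first term of $\Gamma$. Statement $ii)$ is proved in
the Appendix.

\section{Concluding comments}

The simplex of Theorem A is exactly the set of lotteries layered for $\Gamma$.
List the $VT$ layers from the outside in, then $S^{d+1}$, then the $RD$ layers
from the inside out. Condition (\ref{order}) says that the values $x_{t}$
increase weakly along this list. A nonnegative weakly increasing sequence is a
nonnegative combination of the indicators of its $d+1$ final segments, and
after normalisation these give the $d+1$ vertices.

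The sets $B^{t}$ in Lemma 1 do not depend on the weights $x_{t}$. The agents
can therefore play the $d$ rounds before a point of the simplex has been
selected.

Our argument does not address two conjectures in \cite{BHM}:

\begin{itemize}
\item that no other mixtures of canonical guarantees are maximal;

\item that the simplicial components of $\mathcal{M}(n,p)$ have dimension at
most $d$.
\end{itemize}

\section{Appendix}

\subsection{Small balanced families}

For $1\leq k\leq m$, call a random $k$-subset of an $m$-set \textit{balanced}
if it contains each element with probability $k/m$. Let $b(m,k)$ be the least
number of values that a balanced random subset can take.\smallskip

\textbf{Lemma 3} \textit{If $n,p$ are as in Theorem B $ii)$ and
$2\leq k\leq p-2$, then $b(p,k)\leq n$.}\smallskip

\textbf{Proof.} Cyclic intervals give $b(m,k)\leq m$, and a partition gives
$b(m,k)\leq m/k$ when $k$ divides $m$. Complements give $b(m,k)=b(m,m-k)$ for
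$k<m$. Also $b(m+k,k)\leq 1+b(m,k)$: choose the $k$ new elements with
probability $\frac{k}{m+k}$, and otherwise a balanced subset of the old ones.
So if $m=tk+r$ with $t\geq 1$ and $0<r<k$, then
\begin{equation}
b(m,k)\leq t-1+b(k+r,k)=t-1+b(k+r,r)\leq t+b(k,r).  \label{euclid}
\end{equation}
In particular $b(m,k)\leq \lfloor m/k\rfloor +k$ for all $k\leq m$.

By complementation we may assume $k\leq p/2$. If $k$ divides $p$, then
$b(p,k)\leq p/2\leq n$. Otherwise $b(p,k)<f(k)$, where $f(k)=p/k+k$ is convex,
and we are done whenever $f(k)\leq n+1$.

If $p\leq 2n-2$, this holds because $f(2)=f(p/2)=p/2+2\leq n+1$.

If $p=2n$, then $3\leq k\leq n-1$, as $k$ does not divide $p$. Hence $n\geq 4$,
and so $n\geq 6$ by assumption. Both $f(3)=\frac{2n}{3}+3$ and
$f(n-2)=n+\frac{4}{n-2}$ are then at most $n+1$. This leaves $k=n-1$, for which
(\ref{euclid}) gives
\[
b(2n,n-1)\leq 2+b(n-1,2)\leq 4+\lfloor \tfrac{n-1}{2}\rfloor \leq n.
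\quad \blacksquare
\]

\subsection{Proof of Theorem B $ii)$}

Here $d=1$ and $p=n+q$. It is enough to show that every guarantee $\lambda$ is
dominated by a point of the two intervals. For $e\in \mathbb{R}^{A}$ and
$T\subseteq A$ we write $e(T)=\sum_{a\in T}e_{a}$.\smallskip

\noindent \textit{Case 1. $\lambda_{p}<\frac{1}{p}<\lambda_{1}$.} We show
$UNI(p)\vdash \lambda$, that is, $[\lambda ]_{1}^{k}\geq k/p$ for all $k$. This
is clear for $k=1,p-1,p$. For any other $k$, Lemma 3 provides a balanced random
$k$-subset $T$ of $A$ with at most $n$ values. Choose a profile where each of
these values is the set of $k$ worst outcomes of some agent. If $\ell$
implements $\lambda$ there, then
$[\lambda ]_{1}^{k}\geq \mathbb{E}\,\ell (T)=k/p$.\smallskip

\noindent \textit{Case 2. $\lambda_{p}\geq \frac{1}{p}$ or
$\lambda_{1}\leq \frac{1}{p}$.} Use a row of the following table whose
hypothesis holds. In both rows $\ell$ implements $\lambda$ at $\pi^{\Gamma}$,
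and $\mu$ is the vector equal to $x$ on $S^{1}$ and to $y=(1-nx)/q$ on $S^{2}$.
\[
\begin{array}{c|cccl}
\text{hypothesis} & \Gamma & x & e & \quad T_{i}^{k} \\ \hline
\lambda_{p}\geq 1/p & (RD) & \lambda_{p} & \ell -\mu &
\text{the }k\text{ best outcomes of agent }i \\
\lambda_{1}\leq 1/p & (VT) & \lambda_{1} & \mu -\ell &
\text{the }k\text{ worst outcomes of agent }i
\end{array}
\]
The singletons $T_{1}^{1},\cdots ,T_{n}^{1}$ partition $S^{1}$. Since $\ell$
implements $\lambda$, this gives $e\geq 0$ on $S^{1}$. Also $e(A)=0$.

The vector $\mu$ lies in one of the two intervals. In the first row
$1/p\leq x\leq \ell (S^{1})/n\leq 1/n$, so $0\leq y\leq x$ and
$\mu =py\,UNI(p)+n(x-y)\,RD(n,p)$. In the second row $0\leq x\leq y$ and
$\mu =px\,UNI(p)+q(y-x)\,VT(n,p)$.

To prove $\mu \vdash \lambda$, we compare the sums over the $k$ highest ranks
in the first row, and over the $k$ lowest ranks in the second. For $k=1$ they
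are equal. For $k\geq 2$ it suffices to find an agent with
$e(T_{i}^{k})\leq 0$, because then, in the respective rows,
\[
[\lambda ]_{p-k+1}^{p}\leq \ell (T_{i}^{k})\leq \mu (T_{i}^{k})
=[\mu ]_{p-k+1}^{p},\qquad
[\lambda ]_{1}^{k}\geq \ell (T_{i}^{k})\geq \mu (T_{i}^{k})=[\mu ]_{1}^{k}.
\]
If $k>q$ any agent will do, since the complement of $T_{i}^{k}$ lies in
$S^{1}$. If $2\leq k\leq q$, the sets $T_{1}^{k},\cdots ,T_{q}^{k}$ cover each
outcome of $S^{2}$ exactly $k-1$ times, and each outcome of $S^{1}$ at most
once. Therefore
\[
\sum_{i=1}^{q}e(T_{i}^{k})\leq e(S^{1})+(k-1)\,e(S^{2})\leq (k-1)\,e(A)=0,
\]
and one of the agents $1,\cdots ,q$ will do. $\blacksquare$

\end{document}
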